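\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact*}{Fact}
\newtheorem*{corollary*}{Corollary}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}
\def\E{\mathbf E}\def\P{\mathbf P}
\def\var{\mathbf{Var}}\def\cov{\mathbf{Cov}}
\def\eps{\varepsilon}\def\err{\mathrm{Err}}\def\G{\mathcal G}
\def\zmin{z_{\min}}\def\zmax{z_{\max}}
\def\la{\langle}\def\ra{\rangle}

\title{Down to the scale of equilibrium fluctuations: the sharp threshold
for perturbations of equilibrium in deposition models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the deposition models of T\'oth and Valk\'o on a torus of $N$
sites, and perturb an equilibrium state with amplitude $a\to0$. We prove
that, on the time scale $N/a$, the perturbation follows smooth solutions
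of Burgers' equation in the sense of relative entropy whenever
$a\sqrt N\to\infty$. If the flux has nonzero curvature, this condition is
also necessary. For $a=N^{-\beta}$ this proves the conjecture that their
theorem extends from $\beta<1/5$ to all $\beta<1/2$. The spins may be
unbounded, and neither attractivity nor convexity of the flux is assumed.
We also show that for all times, including those after a shock, every
limit point is a weak solution of Burgers' equation.
\end{abstract}

\section{Introduction}

Sepp\"al\"ainen \cite{S} studied the totally asymmetric stick process
started from an equilibrium whose density is changed by $N^{-\beta}$ over
distances of order $N$. For every $\beta\in(0,1/2)$ he showed that, over
times of order $N^{1+\beta}$, the disturbance follows the inviscid Burgers
equation, also after shocks have formed. Scalings of this type go back to
Esposito, Marra and Yau \cite{EMY}. Using Yau's method \cite{Y}, T\'oth
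and Valk\'o \cite{TV} derived the same equation, up to the first shock,
for a large class of deposition models that need not be attractive. Their
theorem requires $\beta<1/5$, and they conjectured that it holds for
$\beta<1/2$. The closest later result is due to Xu and Zhao \cite{XZ}.
With the technique of Jara and Menezes \cite{JM} they reach $\beta<1/3$
for the generalized exclusion process with rates $x(K-y)$.

Here we prove the conjecture for every model of \cite{TV}. This includes
non-attractive zero range and bricklayers' models, whose spins are
unbounded, and models whose flux has inflection points. In fact we find
the exact threshold. The theorem holds for every amplitude
$N^{-1/2}\ll a\ll1$, with no logarithmic loss, and it fails when
$a\sqrt N$ stays bounded and the equation is nonlinear. It follows from a
result valid for all times and for rough or random initial profiles: all
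limit points are weak solutions of Burgers' equation. We do \emph{not}
prove that after the first shock these limits satisfy the entropy
condition.

The proof has two main ingredients. First, the dynamics can be compared
with an \emph{attractive} dynamics for the sums of spins over blocks of a
fixed size, at the price of a constant multiple of the entropy. This rests
on the log-concavity of high convolution powers, found for finite support
by Odlyzko and Richmond \cite{OR}. Comparisons of asymmetric generators
through Dirichlet forms were used for exclusion processes by Sethuraman
\cite{Se}, Quastel and Valk\'o \cite{QV}, and Quastel and Sarkar
\cite{QS}. Second, attractivity and a summation by parts give an
exponential bound of order $t^{1/3}$ for the current (Lemma
\ref{current}). Bounds of this order were obtained under microscopic
concavity or convexity assumptions in \cite{BKS,LNS,KSZ}, and the tilting
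we use is related to the identity exploited in \cite{EJS}. The remaining
steps use barriers, as in the theory of monotone schemes \cite{BS}, and
the weak--strong stability argument of Dafermos \cite{D}.

Section \ref{prelim} recalls the models and the facts about them that we
quote. Section \ref{results} states the results, and Section \ref{proof}
proves them.

\section{Preliminaries}\label{prelim}

\subsection{The models}

Write $\T=\R/\Z$ and $\T^N=\Z/N\Z$. The spins $z_j$, $j\in\T^N$, take
values in $S=[\zmin,\zmax]\cap\Z$, where
$-\infty\le\zmin<\zmax\le\infty$. The map $\Theta_j$ replaces
$(z_j,z_{j+1})$ by $(z_j-1,z_{j+1}+1)$, and the process $\zeta(t)$ has
generator
\[
Lf=\sum_{j\in\T^N}c(z_j,z_{j+1})\,(f\circ\Theta_j-f).
\]
The assumptions are those of \cite{TV}.
\begin{itemize}
\item[(A)] $c(x,y)=0$ if $x=\zmin$ or $y=\zmax$, and $c(x,y)>0$ otherwise.
\item[(B)] $c(x,y)+c(y,z)+c(z,x)=c(y,x)+c(z,y)+c(x,z)$.
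\item[(C)] For some $r$ that is positive on $S\setminus\{\zmin\}$, we have
$c(x,y-1)r(y)=c(y,x-1)r(x)$ whenever $x,y>\zmin$.
\end{itemize}
If $S$ is infinite, the model is either a \emph{zero range} model
($S=\N=\{0,1,\dots\}$, $c(x,y)=r(x)$, $r(0)=0$) or a \emph{bricklayers'}
model ($S=\Z$, $c(x,y)=r(x)+r(-y)$, $r(x)r(1-x)=1$), and we assume:
\begin{itemize}
\item[(D)] $r$ is Lipschitz on $\N$, and for some $x_0$ the difference
$r(x)-r(y)$ has a positive lower bound on $\{y\ge0,\ x\ge y+x_0\}$.
\end{itemize}
In both cases $r$ is Lipschitz on all of $S$, and
\begin{equation}\label{almost}
r(x)\ge r(y)-C\qquad\text{for }x\ge y.
\end{equation}
The rates grow at most linearly, so the process does not explode. The
bricklayers' model is invariant under $z_j\mapsto-z_{-j}$.

\subsection{Equilibrium states}

Let $p$ be the probability on $S$ with $r(z)p(z)=p(z-1)$ for $z>\zmin$,
and let $\pi_\theta(z)\propto e^{\theta z}p(z)$, $\theta\in\R$. The
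homogeneous products of $\pi_\theta$ are stationary \cite{C,TV}. For
$v\in(\zmin,\zmax)$ let $\theta(v)$ be the parameter at which the mean is
$v$. The flux is the smooth function $\Phi(v)=\E_{\theta(v)}c(z_1,z_2)$.

We quote one estimate, and use it only for bounded $l$.

\begin{fact*}[{\cite[Lemma 5]{TV}}, based on \cite{LSV}]
Let $\E_k$ denote expectation under the product measure on $S^l$
conditioned on $z_1+\dots+z_l=k$. With $C$ independent of $l$ and $k$,
\begin{equation}\label{gap}
\var_k(f)\le Cl^2\sum_{j=1}^{l-1}
\E_k\big[c(z_j,z_{j+1})(f\circ\Theta_j-f)^2\big].
\end{equation}
\end{fact*}

\subsection{The scaling}

Fix $v_0\in(\zmin,\zmax)$ and set
\[
b_0=\Phi'(v_0),\qquad c_0=\Phi''(v_0),\qquad \chi=\var_{\theta(v_0)}(z).
\]
Let $a=a_N>0$ tend to zero. Insert the density
$v_0+a\,u(at/N,(x-b_0t)/N)$ into the Euler equation
$\partial_tv+\partial_x\Phi(v)=0$. To leading order this gives Burgers'
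equation
\begin{equation}\label{burgers}
\partial_tu+\frac{c_0}2\,\partial_x(u^2)=0 .
\end{equation}

\section{The main results}\label{results}

\subsection{Further notation}

Let $\pi^N$ be the equilibrium of density $v_0$, and $\mu^N_t$ the law of
$\zeta(Nt/a)$. For $\psi\in C^\infty(\T)$ the perturbation field is
\[
u^N_t(\psi)=\frac1{aN}\sum_{j\in\T^N}\psi\Big(\frac jN-\frac{b_0t}a\Big)
\big(\zeta_j(Nt/a)-v_0\big).
\]
To a smooth solution $w:[0,T]\times\T\to\R$ of \eqref{burgers} we attach
\[
\nu^N_t=\prod_{j\in\T^N}\pi_{\theta(v_0+a\,w(t,\,j/N-b_0t/a))}.
\]
The relative entropy between two such measures is of order
\[
n:=a^2N ,
\]
so the aim is to show that $H(\mu^N_t|\nu^N_t)=o(n)$. For $a=N^{-\beta}$
we have $n=N^{1-2\beta}$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for
the scalar product and norm of $L^2(\T)$.

\subsection{Statements}

All statements concern an arbitrary model of Section \ref{prelim}.

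\begin{theorem}\label{main}
Suppose $a\to0$ and $n\to\infty$. For every smooth solution $w$ of
\eqref{burgers} on $[0,T]$ and all initial laws $\mu^N_0$,
\[
\limsup_{N\to\infty}\ \sup_{t\le T}\frac{H(\mu^N_t|\nu^N_t)}n\le
\exp\Big\{|c_0|\int_0^T\|\partial_xw_t\|_\infty\,dt\Big\}
\limsup_{N\to\infty}\frac{H(\mu^N_0|\nu^N_0)}n .
\]
In particular, the theorem of \cite{TV} holds for every
$\beta\in(0,1/2)$.
\end{theorem}

\begin{corollary*}
If in addition $H(\mu^N_0|\nu^N_0)=o(n)$, then
$u^N_t(\psi)\to\la\psi,w_t\ra$ in probability for every $t\le T$ and
$\psi\in C^\infty(\T)$.
\end{corollary*}

The condition $n\to\infty$ cannot be weakened for any model with
$c_0\ne0$.

\begin{theorem}\label{sharp}
Suppose $c_0\ne0$, $a\to0$ and $\liminf n<\infty$. For every $T>0$ there
is a smooth solution $w$ on $[0,T]$ such that, with $\mu^N_0=\nu^N_0$,
the quantity $\sup_{t\le T}H(\mu^N_t|\nu^N_t)$ is not $o(n)$.
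\end{theorem}

Theorem \ref{main} is a consequence of the following result, in which
time is unrestricted.

\begin{theorem}\label{weak}
Suppose $a\to0$, $n\to\infty$ and
$\mathsf H:=\limsup n^{-1}H(\mu^N_0|\pi^N)<\infty$. Every subsequence has
a further subsequence along which the finite dimensional distributions of
$(u^N_t(\psi))_{t\ge0,\,\psi}$ converge to those of
$(\la\psi,u_t\ra)_{t\ge0,\,\psi}$. Here $u$ is a random weakly continuous
path in $L^2(\T)$ with $\E\sup_t\|u_t\|^2\le2\chi\mathsf H$, and almost
surely
\begin{equation}\label{weakform}
\la\psi,u_t\ra-\la\psi,u_0\ra=\frac{c_0}2\int_0^t\!\int_\T\psi'u_s^2\,dx\,ds
\qquad\text{for all }t\ge0,\ \psi\in C^\infty(\T).
\end{equation}
\end{theorem}

\section{Proof}\label{proof}

Sections \ref{blocks}--\ref{comparison} construct an attractive process
and compare it with $\zeta$. Sections \ref{moments}--\ref{shortstep} show
that the attractive process follows \eqref{burgers} over a short
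macroscopic time, with exponential accuracy. Section \ref{end} adds up
these time steps.

Constants $C$ depend only on the model and on $v_0$ unless indicated
otherwise. The \emph{entropy inequality} is
$\E_\mu F\le H(\mu|\pi)+\log\E_\pi e^F$. Except in the proof of Theorem
\ref{sharp}, $n\to\infty$.

\subsection{Blocks}\label{blocks}

\subsubsection{Log-concavity}

Let $p_l$ be the $l$-th convolution power of $p$. On its support put
$\rho_l(k)=p_l(k-1)/p_l(k)$.

\begin{lemma}\label{logconc}
There is $m$ such that $\rho_l$ is strictly increasing for all $l\ge m$.
\end{lemma}

\begin{proof}
Let $\sigma^2=\var_\theta(z)$, and let $\phi$ be the characteristic
function of $z-\E_\theta z$. We first show that, uniformly in $\theta$,
\begin{equation}\label{unif}
\E_\theta|z-\E_\theta z|^3\le C\sigma^2(1+\sigma),\qquad
|\phi(s)|^2\le(1+\sigma^2s^2/C)^{-1}\quad(|s|\le\pi).
\end{equation}
Suppose $\theta$ stays bounded, or drives $\pi_\theta$ to a finite
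endpoint of $S$. In the second case the neighbour of that endpoint has
mass of order $\sigma^2$, and all moments about the endpoint are
$O(\sigma^2)$. In both cases \eqref{unif} follows from
$|\phi(s)|^2\le1-2\pi_\theta(z)\pi_\theta(z+1)(1-\cos s)$.

By symmetry it remains to treat $\zmax=\infty$ and
$\xi=e^\theta\to\infty$. The identity
\begin{equation}\label{ibp}
\E_\theta[(r(z)-\xi)f(z)]=\xi\,\E_\theta[f(z+1)-f(z)]
\end{equation}
gives $\var_\theta(r)\le C\xi$ and $\cov_\theta(r,z)=\xi$. Hence
$\sigma^2\ge\xi/C$. Choose $y\in\N$ with $|r(y)-\xi|\le C$. By (D),
$(z-y)^4\le C+C(r(z)-\xi)(z-y)^3$ for $z\ge0$. Negative $z$ contribute
$O(1)$ to the expectation of either side, because there
$\pi_\theta(z)\le Cp(z)\pi_\theta(0)$, and $\pi_\theta(0)$ decays faster
than any power of $\xi$. So \eqref{ibp} gives
\[
\E_\theta(z-y)^4\le C\xi\big(1+\E_\theta(z-y)^2\big),
\]
and therefore $\E_\theta(z-y)^4\le C\xi^2$. This proves
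$\sigma^2\asymp\xi$ and the first bound in \eqref{unif}. Taking
$f=e^{isz}$ in \eqref{ibp} gives $|\phi(s)|\le C_1/(\sigma|s|)$, which is
the second bound for $\sigma|s|\ge2C_1$. It extends to smaller $|s|$ by
iterating $1-|\phi(2s)|^2\le4(1-|\phi(s)|^2)$.

If the lemma is false, there are $l\to\infty$ and interior points $k$ of
the support with $p_l(k)^2\le p_l(k-1)p_l(k+1)$. Choose $\theta$ with mean
$k/l$. The same inequality holds for $q=\pi_\theta^{*l}$. On the other
hand,
\[
q(k)^2-q(k-1)q(k+1)=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}
\big(1-\cos(s-t)\big)\phi(s)^l\phi(t)^l\,ds\,dt .
\]
If $l\sigma^2\to\infty$ along a subsequence, rescale $s,t$ by
$\sigma\sqrt l$. By \eqref{unif} and dominated convergence,
$(l\sigma^2)^2$ times the integral tends to
$\frac12\iint(s-t)^2e^{-(s^2+t^2)/2}>0$, a contradiction. If $l\sigma^2$
is bounded, then $k$ is at bounded distance from a finite end of the
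support, say $l\zmin$. For fixed $i$,
\[
p_l(l\zmin+i)\sim p(\zmin)^{l-i}\,\big(l\,p(\zmin+1)\big)^i/i!\,.
\]
Since $1/i!$ is strictly log-concave, this is again a contradiction.
\end{proof}

\subsubsection{The block process}

Fix such an $m$. Cut the torus into blocks $(j_{i-1},j_i]$ of lengths
$l_i\in[m,2m)$, and continue them periodically to $\Z$. Let $Z_i$ be the
sum of the spins in block $i$. Introduce integer \emph{heights} by
$h_i-h_{i-1}=Z_i$. A jump of $\zeta$ from block $i$ to block $i+1$ has
rate $c_{[i]}=c(z_{j_i},z_{j_i+1})$ and lowers $h_i$ by one. Put
$\bar c_i=\E_{\pi^N}[c_{[i]}\,|\,Z_i,Z_{i+1}]$.

The \emph{block process} moves $h_i\to h_i\pm1$ at rates
$c_i^\pm(Z_i,Z_{i+1})$. Its generator is
$\bar L=\sum_{i,\pm}c_i^\pm\nabla_i^\pm$, where $\nabla_i^\pm$ is the
increment under the move. The rates are defined as follows.

If $S$ is infinite, take $c_i^-=\bar c_i$ and $c_i^+=0$. On a block of
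length $l$ we have $\E_kr(z_j)=\rho_l(k)$. Thus $\bar c_i$ equals
$\rho_{l_i}(Z_i)$ for zero range, and
$\rho_{l_i}(Z_i)+\rho_{l_{i+1}}(-Z_{i+1})$ for bricklayers.

If $S$ is finite, take $c_i^-=\bar c_i+\kappa s_i^-$ and
$c_i^+=\kappa s_i^+$, where
\[
s_i^-=\frac{\rho_{l_i}(Z_i)}{\rho_{l_i}(Z_i)+\rho_{l_{i+1}}(Z_{i+1}+1)},
\qquad
s_i^+=\frac{\rho_{l_{i+1}}(Z_{i+1})}{\rho_{l_{i+1}}(Z_{i+1})+\rho_{l_i}(Z_i+1)}
\]
for possible moves, and $s_i^\pm=0$ for impossible ones. The rates
$s_i^\pm$ satisfy detailed balance for every equilibrium. By Lemma
\ref{logconc}, $s_i^-$ strictly increases in $Z_i$ unless block $i+1$ is
full, and strictly decreases in $Z_{i+1}$ unless block $i$ is empty. In
these two exceptional cases $\bar c_i=0$.

So, for a large fixed $\kappa$, in all cases $c_i^-$ is nondecreasing in
$Z_i$ and nonincreasing in $Z_{i+1}$, and the reverse holds for $c_i^+$.
Attach to each move a \emph{clock}, that is, an independent Poisson
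process on $\R_+^2$. At a point $(t,y)$ of the clock the move is made if
$y$ is below its rate. Two block processes driven by the same clocks then
preserve the order $h\le h'$, and the dynamics commutes with adding an
integer to all heights. The equilibrium laws of $Z$ are invariant, because
$\E\bar Lf=\E Lf=0$ for bounded functions $f$ of $Z$.

We also use the block process on a finite segment, with heights
$h_0,\dots,h_I$. Its two boundary rates are obtained by averaging over the
missing block under the equilibrium of some density $v$. This process also
preserves order, and that equilibrium is invariant for the same reason.

\subsection{The one block estimate}

In this subsection and the next, $\E$ refers to $\pi^N$. Let
\[
D(f)=\frac12\sum_j\E\big[c(z_j,z_{j+1})(f\circ\Theta_j-f)^2\big].
\]
Let $D_i$ be the part of this sum over the bonds inside the union of
blocks $i$ and $i+1$.

\begin{lemma}\label{oneblock}
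Let $f\ge0$ be a bounded function of the spins, and let $G$ be a function
of $Z$ with $|\nabla_i^\pm G|\le1$. Put
$\Gamma_i=\sum_\pm\E[f^2c_i^\pm(\nabla_i^\pm G)^2]$. Then
\begin{align*}
\Big|\E\Big[f^2\Big(c_{[i]}\nabla_i^-G-\sum_\pm c_i^\pm\nabla_i^\pm G\Big)\Big]\Big|
&\le C\big(D_i+\sqrt{D_i\Gamma_i}\big),\\
\E\big[f^2c_{[i]}(\nabla_i^-G)^2\big]&\le C(D_i+\Gamma_i).
\end{align*}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz it suffices to prove conditional versions.

\emph{Finite $S$.} Condition on $Z_i+Z_{i+1}$ and on the spins outside the
two blocks. This leaves one of finitely many finite connected state
spaces. Let $\gamma$ be the maximum of $|\nabla_i^-G|$ over the possible
moves. Then $\max f-\min f\le C\sqrt{D_i}$ and
$\gamma\min f\le C\sqrt{\Gamma_i}$. Hence
$\gamma\max f\le C(\sqrt{D_i}+\sqrt{\Gamma_i})$, which gives the second
bound. In the first bound, $f^2$ multiplies a centred function of size
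$O(\gamma)$. The left side is therefore at most
$C\gamma(\max f^2-\min f^2)$, as required.

\emph{Infinite $S$.} Consider one block of length $l\in[m,2m)$ with sum
$k$, all other spins being frozen. Write $r_j=r(z_j)$ and
$\rho=\rho_l(k)$, and let $D$ be the conditional Dirichlet form of $f$ in
this block. We prove
\begin{equation}\label{star}
\big|\E_k[(r_j-\rho)f^2]\big|\le C\big(D+\sqrt{\rho D\,\E_kf^2}\big).
\end{equation}
For bricklayers, symmetry gives the same bound for $r(-z_j)$, with
$\rho_l(-k)$ in place of $\rho$. Both assertions then follow, because
$\nabla_i^-G$ is constant under the conditioning.

We may assume $\rho>0$. By Lemma \ref{logconc},
$\E_kr_j^2=\rho\,\E_{k-1}r(z_j+1)\le\rho(\rho+C)$, so
\begin{equation}\label{varr}
\var_k(r_j)\le C\rho .
\end{equation}
Put $U=\sum_j|r_j-r_{j+1}|$ and $\omega=\sqrt{1+\rho}$. Some spin is at
most $\lfloor k/l\rfloor$ and some spin is at least $\lfloor k/l\rfloor$.
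So \eqref{almost} gives $|r_j-r(\lfloor k/l\rfloor)|\le U+C$. Together
with \eqref{varr} this yields
\begin{equation}\label{rrho}
|\rho-r(\lfloor k/l\rfloor)|\le C\omega,\qquad |r_j-\rho|\le U+C\omega .
\end{equation}
In particular the rates of the block process grow at most linearly.

Let $\tilde f=f-\E_kf$ and $Y=\E_k[(U+\omega^2)\tilde f^2]$. For $K\ge1$
let $\eta$ be $(z_j-z_{j+1})/(K\omega)$ truncated to $[-1,1]$. By
\eqref{almost} and the Lipschitz property,
$(r_j-r_{j+1})\eta\ge|r_j-r_{j+1}|-CK\omega$. A change of variables gives
$\E_k[r_j\,F\circ\Theta_j]=\E_k[r_{j+1}F]$, and so
\[
\E_k[(r_j-r_{j+1})\eta\tilde f^2]
=\E_k\big[r_j\big(\eta\tilde f^2-(\eta\tilde f^2)\circ\Theta_j\big)\big]
\le\frac{CY}{K\omega}+C\sqrt{DY}.
\]
Here we used $|\eta-\eta\circ\Theta_j|\le2/(K\omega)$,
$r_j\le c(z_j,z_{j+1})$ and \eqref{rrho}. Sum over $j$, and fix $K$ large
enough to absorb the term $\E_k[U\tilde f^2]$ on the right. We get
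\[
\E_k[U\tilde f^2]\le
C\Big(\omega\E_k\tilde f^2+D+\omega\sqrt{D\,\E_k\tilde f^2}\Big).
\]
By \eqref{gap}, $\E_k\tilde f^2\le\min(CD,\E_kf^2)$. Hence
$\E_k[|r_j-\rho|\tilde f^2]$ is bounded by the right side of
\eqref{star}. So is the remaining term
$2\,\E_kf\,|\E_k[(r_j-\rho)\tilde f]|$, by \eqref{gap} and \eqref{varr}.
\end{proof}

\subsection{Comparing the two dynamics}\label{comparison}

Call a bounded function $F$ of $Z$ \emph{admissible} if
$|F(h)-F(h')|\le\max_i|h_i-h_i'|$ for all configurations $h,h'$ on the
torus with the same total spin.

\begin{lemma}\label{transfer}
Let $0\le t_0\le\dots\le t_J$, let $F_0,\dots,F_{J-1}$ be admissible, and
put $G_q=\log\big(e^{(t_{q+1}-t_q)\bar L}e^{F_q}\big)$. For the process
$\zeta$ started from any law $\mu$,
\[
\E_\mu\Big(\sum_{q<J}\big[F_q(\zeta(t_{q+1}))-G_q(\zeta(t_q))\big]\Big)_+
\le C\big(1+H(\mu|\pi^N)\big).
\]
\end{lemma}

\begin{proof}
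Let $F$ be admissible and $G^s=\log(e^{(t-s)\bar L}e^F)$. Order
preservation gives $|\nabla_i^\pm G^s|\le1$. For bounded $f_t\ge0$ and
$\eps\in(0,1)$ define
\[
f=f_s=e^{-\eps G^s}e^{(t-s)L}\big(e^{\eps F}f_t\big).
\]
Write $f^i=f\circ\Theta_{j_i}$ and $\gamma_i=\nabla_i^-G^s$. The functions
$f$ and $G^s$ are bounded and the rates are integrable, so we may
differentiate:
\[
-\tfrac12\partial_s\E f^2=-D(f)
+\sum_i\E\big[c_{[i]}ff^i(e^{\eps\gamma_i}-1)\big]
-\eps\sum_{i,\pm}\E\big[f^2c_i^\pm(e^{\nabla_i^\pm G^s}-1)\big].
\]
For $|x|\le1$ we have $e^x-1\ge x+x^2/3$ and
\[
ff^i(e^{\eps x}-1)\le\eps f^2x+C\eps^2f^2x^2+\tfrac14(f^i-f)^2 .
\]
With $D=D(f)$ and $\Gamma=\sum_i\Gamma_i$, Lemma \ref{oneblock} now gives
\[
-\tfrac12\partial_s\E f^2\le-\tfrac12D-\tfrac\eps3\Gamma
+C\eps\big(D+\sqrt{D\Gamma}\big)+C\eps^2(D+\Gamma)\le0
\]
for a small fixed $\eps$. Thus
$f\mapsto e^{-\eps G^0}e^{tL}(e^{\eps F}f)$ is a contraction of
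$L^2(\pi^N)$.

Let $\Sigma$ be the sum in the statement. Composing $J$ such contractions
shows that $\E e^{\eps\Sigma}\le1$ for the stationary process, so
$\E e^{\eps\Sigma_+}\le2$. The relative entropy of the two path measures
is $H(\mu|\pi^N)$, and the entropy inequality completes the proof.
\end{proof}

\subsection{Exponential moments of the current}\label{moments}

Consider the block process on a segment, with boundary density $v$ in a
fixed compact neighbourhood of $v_0$. Here $\E$ refers to its equilibrium.
Put
\[
b=\Phi'(v),\qquad \bar Z_i=Z_i-vl_i,\qquad
\bar h_i(t)=h_i(t)-vj_i+\Phi(v)t .
\]
The segment is always so long that the moving supports below stay inside
$(j_1,j_{I-1})$. No constant depends on its length.

Let $\mathcal N$ be the number of jumps of $h_i$ during time $t$. The
exponential supermartingale of $\mathcal N$, Cauchy--Schwarz and Jensen's
inequality give, for all $\gamma>0$,
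\begin{equation}\label{jumps}
\E e^{\gamma\mathcal N}\le
\big(\E\exp\{t(e^{2\gamma}-1)(c_i^-+c_i^+)\}\big)^{1/2}<\infty .
\end{equation}

\begin{lemma}\label{current}
Let $A\in C^2(\R)$ equal $\lambda\ne0$ near $-\infty$ and $0$ near
$+\infty$. Suppose $\int|A'|\le V$ and $\int|A''|\le V^3$, with $V\le1$.
Put
\[
\ell_s(h)=\lambda(h_0-vj_0)+\sum_{i=1}^IA(j_i-bs)\bar Z_i .
\]
Then for all $k$ and $t$,
\[
\E\exp\{\lambda\bar h_k(t)-\ell_0(h(0))\}\le
e^{CV^3t}\,\E\exp\{\lambda\bar h_k(0)-\ell_t(h(0))\}.
\]
\end{lemma}

\begin{proof}
Define $g_s$ by
$e^{\lambda g_s(h)}=\E[e^{\lambda(h_k(t)-vj_k)}\,|\,h(s)=h]$, which is
finite by \eqref{jumps}. The function $g_s$ is nondecreasing, and
$g_s(h+1)=g_s(h)+1$. These properties persist if we extend it to
$\Z^{I+1}$ by taking the supremum over all configurations below $h$. Thus
$f=e^{\lambda g_s-\ell_s}$ is a function of $Z$. It suffices to prove
\begin{equation}\label{goal}
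\partial_s\log\E f=\lambda\Phi(v)+O(V^3).
\end{equation}

\emph{Consequences of monotonicity.} Adding a particle to block $i$
multiplies $f$ by $1+q_i$, where
\[
\log(1+q_i)=\lambda\big[g_s(h+\mathbf 1_{[i,I]})-g_s(h)\big]-A(j_i-bs).
\]
The bracket lies in $[0,1]$ and is nonincreasing in $i$. As
$|\lambda|\le V$, we have for every configuration
\begin{equation}\label{bv}
\max_i|q_i|+\sum_i|q_{i+1}-q_i|\le CV .
\end{equation}
In particular $f$ grows at most exponentially, which justifies the
differentiation and the summations below.

Let $\E'[\,\cdot\,]=\E[\,\cdot\,f]/\E f$. By \eqref{bv}, the conditional
law of $(Z_i,Z_{i+1})$ under $\E'$, given $Z_1,\dots,Z_{i-1}$, has a
density with respect to equilibrium that lies between
$\exp\{\pm CV(1+|Z_i|+|Z_{i+1}|)\}$. So for a function $U(Z_i,Z_{i+1})$ of
linear growth,
\begin{equation}\label{cond}
\E'[U\,|\,Z_1,\dots,Z_{i-1}]=\E U+O(V),\qquad \E'U^2\le C .
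\end{equation}

\emph{The derivative.} The coefficient of $h_i$ in $\ell_s$ is
$\alpha_i=A(j_i-bs)-A(j_{i+1}-bs)$ for $0<i<I$, and zero at the two ends.
We have
\[
\sum\alpha_i=\lambda,\qquad\sum|\alpha_i|\le V,\qquad
\sum\alpha_i^2\le CV^4 .
\]
The backward equation and $\E\bar Lf=0$ give
\[
\partial_s\E f=-\sum_{i,\pm}(e^{\pm\alpha_i}-1)\,
\E\big[c_i^\pm f(h\pm\mathbf 1_{\{i\}})\big]
+b\sum_iA'(j_i-bs)\,\E[\bar Z_if].
\]
We change variables in the first sum. By (C),
$c(x+1,y-1)p(x+1)p(y-1)=c(y,x)p(x)p(y)$. The first sum, with its sign,
therefore equals $\sum_i\alpha_i\E[J_if]+O(V^4)\E f$, where
\[
J_i=\E[c(z_{j_i+1},z_{j_i})\,|\,Z_i,Z_{i+1}]+\kappa(s_i^+-s_i^-),
\]
and the last term is absent for infinite $S$. Under the equilibrium of any
density $v'$, the mean of $J_i$ is $\Phi(v')$. For the second sum we use
$\sum_i|\alpha_i+l_{i+1}A'(j_{i+1}-bs)|\le CV^3$. Altogether,
\begin{equation}\label{deriv}
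\partial_s\log\E f=\lambda\Phi(v)+\sum_i\alpha_i\E'W_i+O(V^3),\qquad
W_i=J_i-\Phi(v)-\frac{b\bar Z_{i+1}}{l_{i+1}} .
\end{equation}
Here $\E W_i=0$. Differentiating the equilibrium mean of $W_i$ in $\theta$
shows that also $\cov(W_i,Z_i+Z_{i+1})=0$.

\emph{Summation by parts.} Let $P$ be the equilibrium law of one block
sum, and let $W$ be centred under $P$. Then
\[
\sum_xP(x)W(x)F(x)=\sum_xP(x)\sigma(x)\big(F(x+1)-F(x)\big),\qquad
\sigma(x)=\sum_{y>x}\frac{P(y)}{P(x)}W(y).
\]
Taking $F(x)=x$ shows that the mean of $\sigma$ is the covariance of $W$
with the block sum. If $W$ has linear growth, so does $\sigma$. Indeed, by
\eqref{rrho} and symmetry, the ratios of consecutive probabilities tend to
zero in each infinite tail, and in a left tail we may write
$\sum_{y>x}=-\sum_{y\le x}$.

Apply this to $\E[W_i|Z_i]$ in the variable $Z_i$, and to
$W_i-\E[W_i|Z_i]$ in the variable $Z_{i+1}$. We obtain functions
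$\sigma_i,\sigma_i'$ of $(Z_i,Z_{i+1})$, of linear growth, such that
\[
\E'W_i=\E'[\sigma_iq_i+\sigma_i'q_{i+1}],\qquad\E(\sigma_i+\sigma_i')=0 .
\]
Summation by parts in $i$ and \eqref{bv} now give
\[
\Big|\sum_i\alpha_i\E'W_i\Big|\le CV\,\E'\Big[\max_{i'}\Big|\sum_{i\le i'}
\alpha_i(\sigma_i+\sigma_i')\Big|+\max_i|\alpha_i\sigma_i'|\Big].
\]
Split the inner sum into even and odd $i$. By \eqref{cond}, each part is a
martingale with variance at most $C\sum\alpha_i^2$, plus a drift bounded
by $CV\sum|\alpha_i|$. By Doob's inequality the first maximum has mean
$O(V^2)$. So has the second, which is at most
$(\sum(\alpha_i\sigma_i')^2)^{1/2}$. With \eqref{deriv} this proves
\eqref{goal}.
\end{proof}

We use the lemma in the following form. Let $|\lambda|$ be small. Let
$\vartheta$ be smooth and compactly supported, with
$\int|\vartheta'|\le C|\lambda|$ and $\int|\vartheta''|\le C|\lambda|^3$.
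Let $\nu$ be the product law with parameter $\theta(v)+\vartheta(j_i)$ in
block $i$. Then
\begin{equation}\label{tilted}
\E_\nu\exp\{\lambda(\bar h_k(t)-\hat h)\}\le Ce^{C|\lambda|^3t},
\end{equation}
where $\hat h$ is a convex combination of those $\bar h_i(0)$ for which
$|j_i-(j_k-bt)|\le2\lambda^{-2}$.

To see this, take $A=\lambda A_0-\vartheta$, where $A_0$ decreases
smoothly from $1$ to $0$ over a distance $\lambda^{-2}$ around $j_k-bt$.
Then $\ell_0=\lambda\hat h-\sum\vartheta(j_i)\bar Z_i$. Put
$\Xi(s)=\log\E\exp\sum\vartheta(j_i-bs)\bar Z_i$. The left side in Lemma
\ref{current} is $e^{\Xi(0)}$ times the left side of \eqref{tilted}. The
expectation on its right side is $e^{\Xi(t)+O(1)}$, because only
$O(\lambda^{-2})$ coefficients differ from those in $\Xi(t)$, and all
coefficients are $O(|\lambda|)$. Finally $\Xi(t)-\Xi(0)=O(1)$, since both
are Riemann sums of one function of total variation $O(\lambda^2)$.

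For $\vartheta=0$, \eqref{tilted} and Cauchy--Schwarz give, for small
$|\lambda|$,
\begin{equation}\label{incr}
\log\E\exp\{\lambda(\bar h_k(t)-\bar h_i(0))\}
\le C\big(1+\lambda^2|j_k-j_i-bt|+|\lambda|^3t\big).
\end{equation}

\subsection{Barriers}

Interpolate $\bar h_i(t)$ linearly between the points $j_i$ to get
$\bar h(t,\cdot)$, and set
\[
X^v(s,x)=\frac1{aN}\,\bar h\Big(\frac{Ns}a,\ Nx+\frac{bNs}a\Big),\qquad
X=X^{v_0}.
\]
We use this notation on the torus too. There $X(s,\cdot)-X(0,\cdot)$ has
period one. All estimates below are uniform in the placement of the blocks
relative to the spatial origin. From now on $p$ denotes a real slope. For
$v=v_0+ap$, Taylor's formula gives
\begin{equation}\label{galilei}
X(s,x)=X^v\big(s,x-c_0ps+O(a)\big)+px-\tfrac12c_0p^2s+O(a).
\end{equation}

\begin{lemma}\label{barrier}
There is a constant $K$ with the following property. Fix $y,p\in\R$,
$R,\tau>0$ and $0<d\le1/4$. For large $N$ there is an event
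$\G=\G(y,p,R,d)$, depending on the clocks of the torus and on auxiliary
randomness, such that
\[
\P(\G^c)\le e^{-n\tau R^3}
\]
and such that on $\G$ the following holds for the block process on the
torus, for all $\gamma\in\R$, $\eta\ge0$ and $\sigma\in(0,\infty]$. Let
$\mathcal B=\{(s,x):0\le s\le\tau,\ s<\sigma,\ |x-y|\le d\}$. If
\begin{equation}\label{cone}
\big|X(s,x)-\gamma-p(x-y)+\tfrac12c_0p^2s\big|\le R|x-y-c_0ps|+\eta
\end{equation}
at all points of $\mathcal B$ with $s=0$ or $|x-y|\ge d/2$, then
\eqref{cone} holds throughout $\mathcal B$ with $\eta+K\tau R^2$ in place
of $\eta$. Events whose arcs $[y-d,y+d]\subset\T$ are pairwise disjoint
are independent.
\end{lemma}

\begin{proof}
Let $v=v_0+ap$ and $d'=1+|c_0p|\tau$. We first work on a long segment, in
the rectangle $s\le\tau$, $|x-y|\le d'$.

\emph{Equicontinuity.} We claim that for all $Q,\delta>0$ there is $r_0>0$
such that, in equilibrium and for large $N$,
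\begin{equation}\label{modulus}
\P\big(X^v\text{ differs by more than $\delta$ at two points within
distance }r_0\big)\le e^{-Qn}.
\end{equation}
For $a^2\le r\le1$ take $\lambda=\pm ar^{-1/3}$ in \eqref{incr}. It
follows that the increment of $X^v$ between two given points at distance
at most $r$ exceeds $r^{1/4}$ in absolute value with probability at most
$2\exp\{Cn-nr^{-1/12}\}$. Apply this to the $O(r^{-2})$ neighbouring pairs
of the grid of mesh $r$, for each dyadic $r$ between $a^2$ and $r_0$.

Next, there are $O(N^3)$ points that correspond to a block endpoint at an
integer microscopic time. Compare each of them with the nearest point of
the finest grid. The union bound is affordable because
$na^{-1/6}\gg n+\log N$. Finally, by \eqref{jumps}, the probability that
some height makes more than $a^{3/2}N$ jumps in one of the unit time
intervals involved is at most $CN^3e^{-na^{-1/2}}$. Chaining these
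estimates gives \eqref{modulus}.

\emph{Two barriers.} Let $\vartheta$ be the mollification, on the scale
$(aR)^{-2}$, of
\[
j\mapsto\pm\frac{aR}\chi\,\mathrm{sgn}(j-Ny)\,\mathbf 1\{|j-Ny|\le d'N\}.
\]
Start from the corresponding law $\nu$, with the additive constant chosen
so that $X^v(0,y)=o(1)$. By the law of large numbers, $X^v(0,x)$ is within
$\tau R^2$ of $\pm R|x-y|$ for all $|x-y|\le d'$, with probability tending
to one. Condition $\nu$ on this event. The resulting density with respect
to equilibrium has $L^2$ norm $e^{O(n)}$. By Cauchy--Schwarz,
\eqref{modulus} therefore remains true, with a smaller $r_0$.

Apply \eqref{tilted} with $\lambda=aR$ and $\lambda=-aR$. For a constant
$K_1$ and each fixed $(s,x)$ with $|x-y|\le d'-1/2$, Chebyshev's
inequality gives
\[
\P\big(\big|X^v(s,x)\mp R|x-y|\big|>K_1\tau R^2\big)\le Ce^{-3n\tau R^3}.
\]
Use this on a finite net, together with \eqref{modulus} and
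\eqref{galilei}. After a shift by a constant we obtain two block
processes, with rescaled heights $X_\pm$, such that
\[
\Big|X_\pm(s,x)-p(x-y)+\tfrac12c_0p^2s\mp R|x-y-c_0ps|\Big|\le(K_1+2)\tau R^2
\]
on $[0,\tau]\times[y-d,y+d]$, outside an event of probability at most
$e^{-n\tau R^3}$. Let $\G$ be the event that both bounds hold.

\emph{Comparison.} Drive $X_\pm$ by the clocks of the torus inside this
moving rectangle, and by fresh clocks outside it. Disjoint arcs use
disjoint parts of the Poisson processes, which gives the independence.

On $\G$, raise $X_+$ by $\gamma+\eta+(K_1+2)\tau R^2$, rounded up to a
multiple of $(aN)^{-1}$. It then lies above $X$ at the points where
\eqref{cone} is assumed. A first violation of the order in $\mathcal B$
would be a jump at an endpoint with $|x-y|<d/2$. There both processes use
the same clocks and the neighbouring heights are ordered, so no such jump
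can occur. The same argument applies to $X_-$, and $K=2K_1+5$ will do.
\end{proof}

\subsection{A short time step}\label{shortstep}

A \emph{profile} is a continuous $g:\R\to\R$ for which $g(x+1)-g(x)$ is
constant. Let $g$ be a profile with $g'\in L^2(\T)$. Start the block
process on the torus from deterministic states such that
$X(0,\cdot)\to g$ locally uniformly. Put
\[
\Delta(x)=\sup_{s\le\tau}|X(s,x)-X(0,x)|,\qquad
Y^*=1\wedge\int_0^1\Delta,\qquad
Y=1\wedge\int_0^1\Big|X(\tau,\cdot)-g+\frac{\tau c_0}2g'^2\Big| .
\]

\begin{lemma}\label{step}
Let $B,\Lambda\ge1$ and $\|g'\|\le B$. For $\tau\le\tau_0(B,\Lambda)$,
\[
\limsup_N\frac1n\log\E e^{n\Lambda Y^*}\le C_{B,\Lambda}\,\tau,\qquad
\limsup_N\frac1n\log\E e^{n\Lambda Y}\le\tau\,\epsilon(\tau,g).
\]
Here $\epsilon(\tau,g)\le C_{B,\Lambda}$ does not depend on the initial
states, and $\epsilon(\tau,g)\to0$ as $\tau\to0$ for fixed $g,B,\Lambda$.
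\end{lemma}

\begin{proof}
Let $M(y)=1+\sup_{x\ne y}|g(x)-g(y)|/|x-y|$. By the Hardy--Littlewood
maximal theorem, $\|M\|\le CB$. Let $R_\tau(y)$ be the least $R\ge1$ such
that
\[
|g(x)-g(y)|\le R|x-y|+\tau R^2\qquad\text{for }|x-y|\le1/2 .
\]
Then $R_\tau\le M$. Also $R_\tau\le(B^2/\tau)^{1/3}$, because
$|g(x)-g(y)|\le B|x-y|^{1/2}$.

\emph{A rough bound.} Consider the powers of two $R$ between $8(B+2)$ and
$\tau^{-2/5}$, and let $\bar R$ be the largest. Call $R$ good if
$\G(y',0,R,1/4)$ occurs for all $y'\in\tau^2\Z\cap[0,1]$. Let $R_*$ be the
least level that is good together with all higher levels, with
$R_*=\infty$ if $\bar R$ is not good. For each level $R$,
\begin{equation}\label{tail}
\P(R_*>R)\le e^{-n\tau R^3+o(n)} .
\end{equation}

Suppose $R_*<\infty$. Let $\sigma$ be the first time at which
$\|X(s,\cdot)-X(0,\cdot)\|_\infty\ge1$. Given $y\in[0,1]$, take a level
$R\ge\max(R_\tau(y),R_*)$ and a net point $y'$ within $\tau^2$ of $y$.
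Apply Lemma \ref{barrier} at $y'$ with $\gamma=g(y)$ and $\eta=3\tau R^2$.
Its hypothesis holds at $s=0$ by the definition of $R_\tau$. It holds for
$|x-y'|\ge1/8$ because $|X(s,x)-g(y)|\le B+2\le R/8$ before $\sigma$. Thus
\[
|X(s,y)-X(0,y)|\le C\tau R^2\qquad\text{for }s\le\tau,\ s<\sigma .
\]
For small $\tau$ the choice $R=\bar R$ is allowed for every $y$, and it
gives the bound $C\tau^{1/5}<1/2$. Since the jumps of $X$ have size at
most $(aN)^{-1}$, it follows that $\sigma>\tau$. Taking the least allowed
$R$ we get
\begin{equation}\label{rough}
\Delta(y)\le C\tau\big(R_\tau(y)+R_*\big)^2,\qquad
Y,\,Y^*\le C\tau(B^2+R_*^2).
\end{equation}

The exponent in \eqref{tail} is cubic in $R$, while \eqref{rough} is
quadratic. So for a suitable $R_1=R_1(B,\Lambda)$, the event
$\{R_1<R_*<\infty\}$ contributes at most $e^{o(n)}$ to either expectation
in the lemma. The event $\{R_*=\infty\}$ contributes at most
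$\exp\{n\Lambda-n\tau^{-1/5}/8+o(n)\}$, which is negligible for small
$\tau$. On $\{R_*\le R_1\}$ we have $Y,Y^*\le C_2\tau$, with
$C_2=C_2(B,\Lambda)$. This proves the two uniform bounds.

\emph{A precise bound on $\{R_*\le R_1\}$.} Fix $\delta\in(0,1)$ and
$P\ge1$, and let $L\ge1$ be large depending on $\delta,P,R_1$. Let
$\mathcal X_\tau$ be the set of points $y\in\T$ where $g$ is
differentiable, $M(y)\le P$, and
\[
|g(x)-g(y)-g'(y)(x-y)|\le\delta\tau\qquad\text{for }|x-y|\le2L\tau .
\]
As $\tau\to0$, its indicator converges a.e.\ to that of $\{M\le P\}$.

Let $y\in\mathcal X_\tau$ and $p=g'(y)$. For $|x-y|\le L\tau$ we have
$R_\tau(x)\le3P$: use the last display for points within $2L\tau$ of $y$,
and $M(y)\le P$ for the others. So by \eqref{rough}, the left side of
\eqref{cone} with $\gamma=g(y)$ is at most $C(P+R_1)^2\tau$ on
$[0,\tau]\times[y-L\tau,y+L\tau]$. Choose $L$ so that
$\delta(L/2-|c_0|P)\ge C(P+R_1)^2$. Then the hypothesis of Lemma
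\ref{barrier} holds with $R=\delta$, $d=L\tau$ and $\eta=2\delta\tau$.

Put $g_\tau'(x)=(g(x+\tau)-g(x))/\tau$. For $|x-y|\le\tau$ this is within
$3\delta$ of $p$. On $\G(y,p,\delta,L\tau)$ we conclude that
\begin{equation}\label{precise}
\Big|X(\tau,x)-g(x)+\frac{\tau c_0}2g_\tau'(x)^2\Big|\le CP\delta\tau
\qquad\text{for }|x-y|\le\tau .
\end{equation}

Divide $\T$ into arcs of length between $\tau/2$ and $\tau$. Choose one
point $y\in\mathcal X_\tau$ in each arc that contains such a point. Each
of the enlarged arcs $[y-L\tau,y+L\tau]$ meets at most $CL$ others. By
independence, more than $k$ of the associated events $\G$ fail with
probability at most $\exp\{-n\tau\delta^3k/(CL)+o(n)\}$. Take
$k=CL\Lambda C_2/\delta^3$, which does not depend on $\tau$. Since
$Y\le C_2\tau$, this case contributes at most $e^{o(n)}$ to
$\E e^{n\Lambda Y}$.

In the remaining case \eqref{precise} holds outside
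$\mathcal X_\tau^c\cup U$, for some set $U$ of measure at most $k\tau$.
Using \eqref{rough} on the exceptional set, we find
\[
\frac Y\tau\le CP\delta+|c_0|\int_\T\big|g_\tau'^2-g'^2\big|
+C\sup_{|U|\le k\tau}\int_{\mathcal X_\tau^c\cup U}(M+R_1)^2 .
\]
As $\tau\to0$, the right side tends to
$CP\delta+C\int_{\{M>P\}}(M+R_1)^2$. Let $\delta\to0$ and then
$P\to\infty$.
\end{proof}

\subsection{End of proof}\label{end}

\subsubsection{Proof of Theorem \ref{weak}}

Form $X$ from the block sums of the original process $\zeta$, and put
$g^N_t=X(t,\cdot)-X(t,0)$. We equip such profiles with the uniform norm on
$[0,1]$. The functional $g\mapsto\int_0^1\psi\,dg$ is continuous in this
norm.

\emph{Static estimates.} We have
$H(\mu^N_t|\pi^N)\le H(\mu^N_0|\pi^N)=O(n)$. The entropy inequality gives
$\E\sum_j|\zeta_j|\le CN$, so
$\E|u^N_t(\psi)-\int\psi\,dg^N_t|=O(1/(aN))$. In equilibrium,
\begin{equation}\label{gauss}
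n^{-1}\log\E_{\pi^N}e^{n\,u^N_t(\psi)}\longrightarrow\chi\|\psi\|^2/2 .
\end{equation}
We draw three consequences, all uniform in the times involved.

First, the variables $u^N_t(\psi)$ are uniformly integrable as
$N\to\infty$. Indeed, for every $\gamma>0$, \eqref{gauss} shows that
$\exp(\gamma n|u^N_t(\psi)|\mathbf 1\{|u^N_t(\psi)|>Q\})$ has equilibrium
mean at most $2$ when $Q$ and $N$ are large. The entropy inequality then
bounds the truncated mean by $O(1/\gamma)$.

Second, the profiles are tight. In equilibrium, the exponential maximal
inequality bounds the probability that $g^N_t$ oscillates by more than
$\delta$ on some interval of length $1/k$ by $Cke^{-\delta^2kn/C}$, for
large $N$. By the entropy inequality, under $\mu^N_t$ this probability is
asymptotically at most $C\mathsf H/(\delta^2k)$.

Third, any joint limit $g_1,\dots,g_J$ of the profiles at finitely many
times satisfies
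\begin{equation}\label{energy}
\E\max_q\|g_q'\|^2\le2\chi\mathsf H .
\end{equation}
To see this, apply the entropy inequality on path space to the maximum of
$n(u^N_t(\psi)-\chi\|\psi\|^2/2)$ over these times and over finitely many
$\psi$, including $\psi=0$. Use \eqref{gauss}, pass to the limit, and let
the $\psi$ exhaust a dense set.

\emph{The dynamic estimate.} Fix $\psi$ and $B,\Lambda\ge1$. Let
$\mathcal T$ be truncation at $\pm(B\|\psi\|+1)$. Given macroscopic times
$t_0\le\dots\le t_J$, apply Lemma \ref{transfer} at the times $Nt_q/a$,
with
\[
F_q=n\Lambda\,\mathcal T\Big(\int\psi\,dg^N_{t_{q+1}}\Big)
\]
regarded as a function of the block sums. Its Lipschitz constant is at
most $a\Lambda\|\psi'\|_\infty$, so it is admissible for large $N$.

Suppose $t_{q+1}-t_q=\tau$ is small, and evaluate $G_q$ at configurations
whose profiles tend to $g$, where $\|g'\|\le B$. For the block process
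started from these configurations, integration by parts gives
\[
\mathcal T\Big(\int\psi\,dX(\tau,\cdot)\Big)\le\la\psi,g'\ra
+\frac{\tau c_0}2\int\psi'g'^2+C_{\psi,B}\,Y+o(1).
\]
By Lemma \ref{step}, with $C_{\psi,B}\Lambda$ in place of $\Lambda$,
\begin{equation}\label{Gbound}
\limsup_N\frac{G_q}{n\Lambda}\le\la\psi,g'\ra
+\tau\Big(\frac{c_0}2\int\psi'g'^2+\err(\tau,g)\Big).
\end{equation}
Here $\err\ge0$ is bounded uniformly in small $\tau$ and in $\|g'\|\le B$,
and it tends to zero as $\tau\to0$ for each $g$. We take the least such
$\err$. It is Borel in $g$, because the supremum of the left side over all
approximating sequences is upper semicontinuous. If instead
$t_{q+1}-t_q\to0$ as $N\to\infty$, the bound for $Y^*$ gives
$\limsup G_q/(n\Lambda)\le\la\psi,g'\ra$.

\emph{The limit process.} Let $t_N\le t_N'$ with $t_N'-t_N\to0$, and let
$(g,\tilde g)$ be a limit point of $(g^N_{t_N},g^N_{t_N'})$. Lemma
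\ref{transfer}, Skorokhod's representation and Fatou's lemma give
\[
\E\big[\la\psi,\tilde g'-g'\ra_+\,;\ \|g'\|,\|\tilde g'\|\le B\big]
\le C\mathsf H/\Lambda .
\]
As $\Lambda,B,\psi$ are arbitrary, $g=\tilde g$. Thus
\begin{equation}\label{equi}
g^N_{t_N'}-g^N_{t_N}\to0\ \text{ in probability whenever }\ t_N'-t_N\to0 .
\end{equation}
Choose a subsequence along which the joint laws at rational times
converge. By \eqref{equi}, all finite dimensional distributions converge,
and the limit process $g_t$ is continuous in probability. Take a
measurable version and put $u_t=g_t'$. Let $B_*$ be the supremum of
$\|u_t\|$ over rational $t$. By \eqref{energy},
$\E B_*^2\le2\chi\mathsf H$. By lower semicontinuity of the norm,
$\|u_t\|\le B_*$ almost surely for each $t$.

\emph{The equation.} Fix $t>0$ and $\xi\in[0,1]$, and put $\tau=t/J$ and
$t_q=(q+\xi)\tau$. For large $J$, Lemma \ref{transfer}, \eqref{Gbound} and
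Fatou's lemma give
\[
\E\Big[\Big(\la\psi,u_{t_J}-u_{t_0}\ra-\tau\sum_{q<J}
\Big\{\frac{c_0}2\int\psi'u_{t_q}^2+\err(\tau,g_{t_q})\Big\}\Big)_+;\
B_*\le B\Big]\le\frac{C\mathsf H}\Lambda .
\]
Average over $\xi$, using the convexity of $x\mapsto x_+$. This turns the
sum into an integral over $[0,t]$. Now let $J\to\infty$. The integral of
$\err$ vanishes by bounded convergence, and the first term converges by
continuity in probability. Hence
\[
\E\Big[\Big(\la\psi,u_t-u_0\ra-\frac{c_0}2\int_0^t\!\int\psi'u_s^2\Big)_+;\
B_*\le B\Big]\le\frac{C\mathsf H}\Lambda .
\]
Let $\Lambda\to\infty$ and $B\to\infty$, and repeat the argument with
$-\psi$. This proves \eqref{weakform} almost surely for each $t$ and
$\psi$. The right side of \eqref{weakform} is continuous in $t$, and
$\|u_t\|\le B_*$. So \eqref{weakform} defines a weakly continuous version
of $u$, for which it holds for all $t$ and $\psi$ at once. \qed

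\subsubsection{Proof of Theorem \ref{main} and of the Corollary}

We may assume $H(\mu^N_0|\nu^N_0)=O(n)$. By the entropy inequality,
\[
H(\mu^N_0|\pi^N)\le2H(\mu^N_0|\nu^N_0)
+\log\E_{\pi^N}\big(d\nu^N_0/d\pi^N\big)^2=O(n).
\]
Let $t_N\in[0,T]$ be arbitrary. From any subsequence extract one along
which $t_N\to t$, $n^{-1}H(\mu^N_0|\pi^N)\to\mathsf H$, and the conclusion
of Theorem \ref{weak} holds. Define
\[
Q(s)=\mathsf H-\frac1\chi\Big(\E\la w_s,u_s\ra-\frac12\|w_s\|^2\Big).
\]
We have
\[
H(\mu^N_s|\nu^N_s)=H(\mu^N_s|\pi^N)-\E_{\mu^N_s}\log(d\nu^N_s/d\pi^N),
\]
and the first term on the right is nonincreasing in $s$. In the second,
expand $\theta(v_0+aw)=\theta(v_0)+aw/\chi+O(a^2)$. By the entropy
inequality the remainder contributes $O(an)$. Uniform integrability and
\eqref{equi} then give
\[
\lim_Nn^{-1}H(\mu^N_0|\nu^N_0)=Q(0),\qquad
\limsup_Nn^{-1}H(\mu^N_{t_N}|\nu^N_{t_N})\le Q(t).
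\]
Since $\E\|u_s\|^2\le2\chi\mathsf H$, we also have
$\E\|u_s-w_s\|^2\le2\chi Q(s)$.

Equation \eqref{weakform} extends to smooth time dependent test functions,
and we test it against $w$. As $w$ solves \eqref{burgers}, $\|w_s\|$ is
constant, and $\int w^2\partial_xw=0$, we obtain for every $t\le T$
\[
Q(t)-Q(0)=-\frac{c_0}{2\chi}\,\E\int_0^t\!\int_\T\partial_xw_s\,(u_s-w_s)^2
\le|c_0|\int_0^t\|\partial_xw_s\|_\infty\,Q(s)\,ds .
\]
Gronwall's lemma proves the theorem. If $Q(0)=0$, then $u_s=w_s$ for every
limit point, which is the Corollary. \qed

\subsubsection{Proof of Theorem \ref{sharp}}

Burgers' equation is not a contraction in $L^2$. Indeed, two smooth
solutions satisfy
\[
\frac d{dt}\|w-\tilde w\|^2
=-\frac{c_0}2\int_\T\partial_x(w+\tilde w)\,(w-\tilde w)^2 .
\]
The initial values of $w+\tilde w$ and $w-\tilde w$ can be chosen
independently. So we can make this derivative positive at $t=0$, with data
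so small that both solutions stay smooth on $[0,T]$. Fix $t\le T$ with
$\|w_t-\tilde w_t\|>\|w_0-\tilde w_0\|$.

Suppose that the entropy were $o(n)$ for both solutions. The Hellinger
distance $\mathsf d(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_{\ell^2}$ does not
increase under a Markov kernel, and $\mathsf d(\mu,\nu)^2\le H(\mu|\nu)$.
By the triangle inequality,
\[
\mathsf d(\nu^N_t,\tilde\nu^N_t)\le\mathsf d(\nu^N_0,\tilde\nu^N_0)+o(\sqrt n).
\]
For these product measures, Taylor's formula gives
\[
\mathsf d(\nu^N_s,\tilde\nu^N_s)^2
=2-2\exp\Big\{-\frac n{8\chi}\big(\|w_s-\tilde w_s\|^2+o(1)\big)\Big\}.
\]
Pass to a subsequence along which $n$ has a finite limit, possibly zero.
Then $\mathsf d(\nu^N_s,\tilde\nu^N_s)/\sqrt n$ converges to a strictly
increasing function of $\|w_s-\tilde w_s\|$. Hence
$\|w_t-\tilde w_t\|\le\|w_0-\tilde w_0\|$, a contradiction. \qed

\end{document}
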